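\documentclass[pra,aps,a4paper,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\s{\sigma}
\def\tr{{\sf T}}
\begin{document}

\title{Counting the bound states in the diffractive sector of the two-particle Hubbard model with an impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Braak, and Kollar solved the odd-parity sector of the two-particle Bose-Hubbard chain with an attractive impurity by the Bethe ansatz and found a bound state in the continuum. The even-parity sector is diffractive, and its bound states have been known from numerical and approximate calculations. We treat this sector rigorously for every interaction $U\neq0$ and impurity strength $V>0$. Apart from the band edges, no energy in the continuum carries an even bound state. For $U>0$ there are exactly three families of bound states outside the continuum. The third, absent from the earlier list, requires $V^2>32$ and can coexist with a bound ground state. For $U<0$ there are at most two even excited bound states, and we identify the gaps in which they lie. We also prove that the molecule-type bound state stays normalizable at the continuum threshold, as was conjectured from numerical data. The main tools are a comparison with hard-core bosons and a quadratic invariant which survives the failure of the Bethe ansatz.
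\end{abstract}

\maketitle

\section{Introduction}

Two remarkable facts about the hydrogen negative ion are known rigorously. It has just one bound state below the continuum \cite{hill}, and this state remains normalizable when the nuclear charge is lowered to its critical value \cite{hos}. Neither fact can be established by a trial wave function or by a finite diagonalization. Such methods find bound states, but they cannot exclude further ones.

A lattice analog of this ion, two bosons on a chain with one attractive site, was introduced by Zhang, Braak, and Kollar \cite{prl,pra}. They diagonalized its odd-parity sector by the Bethe ansatz and obtained two odd bound states, one of which can be a bound state in the continuum (BIC). In the even sector they found, numerically and variationally, the ground state, a molecule-type state stabilized by repulsion, and two companions of the odd states. Their data indicated that the molecule-type state has a finite size at threshold, but they did not prove this. Later work showed that the even sector violates a generalized Yang-Baxter equation \cite{bzk}. Interaction-induced BICs have since been reported in related chains \cite{longhi,huang}. For the same Hamiltonian, there is numerical evidence for even-parity BICs of four and six bosons \cite{sugimoto}.

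The failure of the Bethe ansatz is thus no reason to rule out a BIC, and three questions remain for two particles. Is there a second, diffractive BIC? Is the list of bound states complete? Does the bound state at threshold exist? In this paper we answer them. The lattice Rellich theorems \cite{isozaki} do not apply here, because the potential does not decay along three lines in configuration space. Normalizability at threshold is known for three or more particles on a continuous line \cite{barth}, but at the bottom of the spectrum, whereas our thresholds border gaps between bands.

Our treatment of the continuum borrows the kernel method and the idea of an invariant from the theory of walks in a quadrant \cite{fim,tutte}. Functional equations for diffractive three-body problems on a continuous line go back to Gaudin and Derrida and to McGuire and Hurst \cite{gaudin}. We shall not need to solve such equations. One quadratic combination of the unknown functions turns out to be elementary, and sign arguments do the rest.

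The plan is the following. Section~\ref{model} defines the model and lists the results. Section~\ref{gaps} counts the bound states outside the continuum, and Sec.~\ref{threshold} treats the states at threshold. In Sec.~\ref{nobic} we exclude even BICs, and we conclude in Sec.~\ref{concl}. Two estimates for states below the continuum are given in the appendices.

\section{The model and its bound states}\label{model}

The Hamiltonian acts on symmetric functions $f(x_1,x_2)$ on $\mathbb Z^2$ as
\begin{equation}
\hat Hf=-\sum_{j=\pm1}[f(x_1+j,x_2)+f(x_1,x_2+j)]+[U\delta_{x_1,x_2}-V(\delta_{x_1,0}+\delta_{x_2,0})]f ,
\end{equation}
with $V>0$ and $U\ne0$. A bound state is a square-summable eigenfunction, which we take to be real. It is even if $f(-x_1,-x_2)=f(x_1,x_2)$. We write $f_0=f(0,0)$, $g_x=f(0,x)$, $d_x=f(x,x)$, and $\nu=\sqrt{V^2+4}$.

\subsection{The continuum bands}

The essential spectrum is the union of the spectra of the operators seen at infinity (the lattice HVZ theorem \cite{hvz}). It consists of the three bands of Ref.~\cite{pra}. The first is $[-4,4]$ and the second is $[-\nu-2,-\nu+2]$. The third is the interval between $U$ and ${\rm sgn}(U)\sqrt{U^2+16}$.

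To treat both signs of the energy $E$ together, we put $(\ve,u,v)=(-E,-U,V)$ if $E\le0$. If $E>0$, we put $(\ve,u,v)=(E,U,-V)$ and multiply $f$ by $(-1)^{x_1+x_2}$. The eigenvalue equation becomes $\hat Kf=0$, where
\begin{equation}\label{K}
\hat Kf=\ve f-\sum_{\rm neighbors}f-Wf,\qquad W=v(\delta_{x_1,0}+\delta_{x_2,0})+u\,\delta_{x_1,x_2}.
\end{equation}
For real $|c|>2$, let $z(c)$ be the root of $z+1/z=c$ with $|z|<1$, and let $s(c)=1/z(c)-z(c)={\rm sgn}(c)\sqrt{c^2-4}$. For $\ve>4$ we define
\begin{equation}
v_\pm=s(\ve\pm2)=\sqrt{\ve(\ve\pm4)},\qquad u_*=\sqrt{\ve^2-16}.
\end{equation}
The energy is then in the second band if $v_-\le v\le v_+$, and in the third band if $u_*\le u\le\ve$.

\subsection{A list of the even-parity bound states}\label{list}

We shall prove four statements. In the first three, the energy is assumed not to be one of the six band edges.

(1) \textit{No even bound state lies in the continuum.}

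(2) \textit{For $U>0$, the even bound states are exactly the following, and each is nondegenerate.}
\begin{itemize}
\item The ground state, with $E<-\nu-2$, exists for $U<U_{c1}$, where $V\le U_{c1}<\infty$.
\item The molecule-type state, with $4<E<U$, exists for $U>U_{c2}$, where $U_{c2}>4$ and
\begin{equation}\label{uc2}
4+2V-4/V\le U_{c2}\le4+2V .
\end{equation}
\item If $V^2>32$, a state with $-\nu+2<E<-4$ exists in a nonempty interval $U_{c3}<U<U_{c4}$, where
\begin{equation}\label{uc4}
U_{c3}<V,\qquad 2V-4-\frac{4}{V-\sqrt{32}}\le U_{c4}\le2V-4 .
\end{equation}
\end{itemize}

(3) \textit{For $U<0$, the ground state is bound. There is at most one further even bound state below the continuum, at most one in the gap $\max(U,-\nu+2)<E<-4$, and none elsewhere.}

(4) \textit{At $U=U_{c2}$ there is an even bound state with $E=4$. At $U=U_{c4}$ there is one with $E=-4$.}

The inequality $U_{c1}\ge V$ is taken from Ref.~\cite{pra}. The two excited states allowed by (3) are the accompanying states observed there numerically. For the odd sector we quote the Bethe ansatz result of Refs.~\cite{prl,pra}. Its bound states have $E=-\nu+\sqrt{(U+V)^2+4}$ for $-V<U<0$, and $E=-\nu-\sqrt{(U+V)^2+4}$ for $-2V<U<-V$. Together with (1), this makes the first of them the only BIC of the model away from the band edges. The odd-sector result is not used in our proofs.

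\section{Bound states outside the continuum}\label{gaps}

\subsection{Reduction to the axes}

Let $\ve>4$ and $u\notin[u_*,\ve]$. The restriction of $\hat K$ to the four open quadrants is then invertible. For $u<u_*$ it is positive definite, being a restriction of the operator without impurity. For $u>\ve$ its block on the diagonal $x_1=x_2$ is the negative constant $\ve-u$, while its block on the remaining sites is positive definite.

Any square-summable data $g$ on the two axes therefore have a unique square-summable extension $f$ with $\hat Kf=0$ in the quadrants. We define the quadratic form (the Schur complement)
\begin{equation}\label{M}
M[g]=\langle f|\hat K|f\rangle,\qquad \partial_\ve M[g]=\|f\|^2,\qquad \partial_uM[g]=-\|d\|^2 .
\end{equation}
The bound states are its zero modes. Since $M$ increases strictly with $\ve$, each zero mode converts a negative direction into a positive one. Hence, if throughout a gap $M$ has a fixed definite sign on some subspace of codimension $k$, that gap holds at most $k$ bound states.

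Let $M_\infty$ be the same form for hard-core bosons, for which $d=0$ and in particular $g_0=0$. These are equivalent to free fermions \cite{girardeau}, whose spectrum consists of the first two bands only. Thus $M_\infty$ is invertible whenever $v\notin[v_-,v_+]$. It depends on $v$ only through the term $-v\|g\|^2$, with the norm taken over both axes, so
\begin{equation}\label{hc}
v_--v\le M_\infty\le v_+-v .
\end{equation}
For $u<u_*$, the extension $f$ minimizes $\langle f|\hat K|f\rangle$. For $u>\ve$ it is a saddle point, with a maximum in the diagonal values and a minimum in the others. Comparing with the choice $d=0$, we obtain on the subspace $g_0=0$
\begin{equation}\label{comp}
M\le M_\infty\quad(u<u_*),\qquad M\ge M_\infty\quad(u>\ve).
\end{equation}

Denote the restriction of $M$ to $g_0=0$ by $M'$. The origin couples only to its four neighbors, whose indicator function we call $\mathbf 1$. If $M'$ is invertible, a bound state exists precisely when
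\begin{equation}\label{sec}
\Lambda(\ve,u)\equiv\ve-u-2v-\langle\mathbf 1|M'^{-1}|\mathbf 1\rangle=0 .
\end{equation}
By Eq.~\eqref{M}, $\Lambda$ increases strictly with $\ve$ and decreases strictly with $u$.

\subsection{The number of states in each gap}

There are four types of gaps.

(i) $v<v_-$ and $u>\ve$. Equations \eqref{hc} and \eqref{comp} give $M'\ge v_--v>0$, so there is at most one state. If $v>0$, then $\Lambda<0$ and there is none. The case $v<0$ is the gap $4<E<U$.

(ii) $v>v_+$ and $u<u_*$. Now $M'\le v_+-v<0$, so there is at most one state. At $u=0$ the particles are independent and this gap is empty. The form $M$ is then invertible for all $v>v_+$, and it is negative because it is so for large $v$. It remains negative for $0<u<u_*$. A state therefore requires $u<0$, that is, $U>0$.

(iii) $v>v_+$ and $u>\ve$. We show that $M$ is negative on the even data with $g_1=0$. For these data the origin decouples and contributes $(\ve-u-2v)g_0^2$, with a negative coefficient. We bound the remaining saddle value from above by restricting the off-diagonal part of $f$ to the four cones $\big||x_1|-|x_2|\big|\ge2$. The diagonal then decouples as well, and its maximum is at $d=0$.

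Shift each cone by one step towards the origin, and continue $f$ from it by odd reflections in the lines $x_1=\pm x_2$. The result is a fermionic wave function, to which Eq.~\eqref{hc} applies. Hence $M<0$ on a subspace of codimension one, and there is at most one even state.

(iv) $v<v_-$ and $u<u_*$. If $v<0$, then $\hat K>0$ and there is no state. If $v>0$, we are below the continuum. For $U>0$ the min-max principle allows at most one state, since there is just one at $U=0$. For $U<0$ there are at most two even states, as shown in App.~\ref{two}. The range of $U$ in which the ground state is bound is treated in App.~\ref{ground}.

This gives all the upper bounds in (2) and (3) outside the continuum. We next find where the two excited states for $U>0$ exist.

\subsection{A bound state between the first and the second band}

Let $V^2>32$, $v=V$, $u=-U$, and $4<\ve<\nu-2$. By (ii), $\Lambda<0$ at $U=0$, and
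\begin{equation}
0\le\Lambda-(\ve+U-2V)\le\frac4{V-v_+}.
\end{equation}
Thus $\Lambda$ has exactly one zero $U(\ve)>0$, which is continuous and strictly decreasing in $\ve$. Its limits at $\ve=\nu-2$ and $\ve=4$ define $U_{c3}$ and $U_{c4}$, and the bounds on $U_{c4}$ follow.

To estimate $U_{c3}$, we use $M\ge M|_{u=0}+Ug_0^2$. It implies $U(\ve)\le1/|m_0|$, where
\begin{equation}
m_0=\langle0,0|\hat K^{-1}|0,0\rangle_{u=0}=\int\frac{d\varrho(\lambda)}{s(\ve+\lambda)-V}<0 .
\end{equation}
Here $\varrho$ is the one-particle spectral measure at the impurity. It has weight $V/\nu$ at $\lambda=-\nu$ and the rest in $[-2,2]$, where $v_-\le s(\ve+\lambda)<V$. Therefore
\begin{equation}
\liminf_{\ve\to\nu-2}|m_0|\ge\frac1\nu+\frac{1-V/\nu}{V-s(\nu-4)}>\frac1V ,
\end{equation}
so that $U_{c3}<V\le U_{c1}$.

Just above $U_{c3}$ the repulsive model thus has two bound states, in contrast to H$^-$. At strong coupling, the regime of Ref.~\cite{santos}, this state has a simple meaning: both bosons sit on the impurity, with energy close to $U-2V$.

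\subsection{The molecule-type bound state}

Now $v=-V$, $u=U$, and $4<\ve<u$. By (i),
\begin{equation}\label{molsec}
0<(\ve-u+2V)-\Lambda\le\frac4{V+v_-}.
\end{equation}
For large $u$, $\Lambda$ changes sign between $\ve=4$ and $\ve=u$, so the state exists. The Hellmann-Feynman theorem gives $0<dE/dU<1$, which means that the level recedes from both ends of the gap as $U$ grows. It therefore exists on a half-line $U>U_{c2}$, and at $U_{c2}$ it reaches an end of the gap. We show that this cannot be the upper end.

Let $f^{\rm off}$ be the off-diagonal part of $f$. The diagonal and off-diagonal components of $\hat Kf=0$ combine to give
\begin{equation}\label{molid}
\langle f^{\rm off}|\hat K|f^{\rm off}\rangle+(u-\ve)\|d\|^2=2Vf_0^2 .
\end{equation}
Put $e_x=f(x,x+1)$. Each of these sites has two bonds to the diagonal, so the first term is at least $2\|e\|^2$. For $x\ge1$ the equation at $(x,x)$ reads $2(e_{x-1}+e_x)=(\ve-u)d_x$. Consequently,
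\begin{equation}
e_0^2=\sum_{x\ge1}(e_{x-1}^2-e_x^2)\le(u-\ve)\|e\|\,\|d\|\le V\sqrt{2(u-\ve)}\,f_0^2 .
\end{equation}
The equation at the origin is $4e_0=(2V+\ve-u)f_0$, with $f_0\neq0$. Hence $u-\ve$ is bounded below by a positive constant that depends only on $V$. The level ends at $E=4$, we have $U_{c2}>4$, and Eq.~\eqref{molsec} yields Eq.~\eqref{uc2}.

\section{Two bound states at threshold}\label{threshold}

For $\kappa=\ve-4>0$, define $\mathcal E(f)=\|\nabla f\|^2+\kappa\|f\|^2$, where $\nabla$ is the lattice gradient. We first prove that every bound state satisfies
\begin{equation}\label{apriori}
\|f\|^2\le C\,\mathcal E(f).
\end{equation}
Here and below, $C$ denotes constants that stay bounded as $\kappa\to0$, as long as $u$ and $v$ stay away from zero.

The lines $x_1=0$, $x_2=0$, and $x_1=x_2$ form six rays, which bound six open sectors of angle $\pi/4$ or $\pi/2$. As in Ref.~\cite{barth}, it is this division into sectors that matters. In one sector, solve $(\kappa-\Delta)\chi=f$ with $\chi=0$ on the boundary, and continue $\chi$ to the plane by odd reflections. Fourier transformation gives
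\begin{equation}\label{reg}
\|\nabla\nabla\chi\|^2+\kappa\|\nabla\chi\|^2\le C\|f\|^2 .
\end{equation}
Since $(\kappa-\Delta)f=0$ in the sector, Green's formula expresses the sum of $f^2$ over the sector by at most three boundary sums
\begin{equation}\label{bsum}
\sum_{\mathbf x\in{\rm ray}}f(\mathbf x)\,\xi(\mathbf x),\qquad\xi(\mathbf x)=\chi(\mathbf x+\mathbf e)-\chi(\mathbf x).
\end{equation}
Here $\mathbf e$ is a unit lattice vector pointing into the sector. The origin does not contribute.

The function $\chi$ is even, so $\xi$ is odd under $\mathbf x\to-\mathbf x-\mathbf e$. It has zero mean on each of the concentric rectangular loops around $-\mathbf e/2$. The Poincar\'e inequality on these loops gives $\sum\xi^2/(1+|\mathbf x|^2)\le C\|\nabla\xi\|^2$.

Multiply $\xi$ by a smooth function of the polar angle which is one on the ray in Eq.~\eqref{bsum} and zero on the other five. Call the product $\psi$, and set $\psi(0)=0$. The last inequality and Eq.~\eqref{reg} imply $\mathcal E(\psi)\le C\|f\|^2$. Up to a factor $u$ or $v$, the sum \eqref{bsum} equals
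\begin{equation}
\langle\psi|Wf\rangle=\langle\nabla\psi|\nabla f\rangle+\kappa\langle\psi|f\rangle ,
\end{equation}
whose modulus is at most $C\|f\|\sqrt{\mathcal E(f)}$. We add the six sectors and the rays. On the rays $f=(\kappa-\Delta)f/W$, and $f_0$ differs from $g_1$ by one gradient, so these sites contribute at most $C\mathcal E(f)$. This proves Eq.~\eqref{apriori}.

We now use $\mathcal E(f)=\langle f|Wf\rangle$. For the molecule-type state, $v<0$ and so $\mathcal E(f)\le u\|d\|^2$. By Eq.~\eqref{molid} and the lower bound on $u-\ve$, this is at most $Cf_0^2$ as $U\to U_{c2}$. For the state between the first two bands, $u<0$ and so $\mathcal E(f)\le2V\|g\|^2$. This is at most $Cf_0^2$ as $U\to U_{c4}$, because $M'\le v_+-V$ stays negative definite.

In both cases we normalize to $f_0=1$ and obtain $\|f\|^2\le C$ up to the threshold. A subsequence converges pointwise to a square-summable solution with $\ve=4$ and $f_0=1$, which proves (4). The probability of finding both bosons on the impurity stays above a positive constant until the state disappears. This explains the abrupt delocalization seen in Ref.~\cite{pra}.

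\section{Absence of even-parity bound states in the continuum}\label{nobic}

\subsection{Functional equations}

Let $f$ be an even square-summable solution of $\hat Kf=\zeta\,\delta_{x_1,0}\delta_{x_2,0}$. A bound state has $\zeta=0$ and the Green's function has $\zeta=1$. For complex $z_1,z_2$ we use the notation
\begin{equation}
c_j=z_j^{-1}+z_j,\quad\s_j=z_j^{-1}-z_j,\quad n_j=\s_j-v,\quad\eta=\s_1-\s_2,\quad\rho=\s_1+\s_2,\quad w=z_1z_2 .
\end{equation}
On the curve $c_1+c_2=\ve$ one has $\rho=\ve(1-w)/(1+w)$ and $\eta\rho=\ve(c_1-c_2)$. Let $\Omega$ be the part of this curve where $|z_2|<1$ and $|w|<1$.

For a point of $\Omega$, multiply the equation by $z_1^{x_1}z_2^{x_2}$ and sum over the wedge $0\le x_1\le x_2$. The edges get weight $1/2$ and the origin gets weight $1/8$. The bulk terms cancel, leaving
\begin{equation}\label{green}
\sum_{x\ge1}\Big\{[f(1,x)-f(-1,x)+n_1g_x]z_2^x-(\eta+u)d_xw^x\Big\}+\frac{f_0}4(c_1-c_2+2\s_2-2v-u)=\frac\zeta4 .
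\end{equation}
The mirror wedge gives the same relation for $f(-x_1,x_2)$, except that $u$ is absent inside the sum. We introduce
\begin{align}
G(z)&=\frac{f_0}2+\sum_{x\ge1}g_xz^x,&N(z)&=\frac{f_0}4\Big(\ve+u-2z-\frac2z\Big)+\sum_{x\ge1}[f(1,x)-f(-1,x)]z^x,\nonumber\\
D_+(w)&=\frac{f_0}2+\sum_{x\ge1}d_xw^x,&D_-(w)&=\frac{f_0w}{1+w}+\sum_{x\ge1}f(-x,x)w^x .
\end{align}
For $\zeta=0$, the two relations take the form
\begin{equation}\label{F}
F(z_1,z_2)\equiv\begin{pmatrix}n_1G(z_2)+N(z_2)\\n_1G(z_2)-N(z_2)\end{pmatrix}=\begin{pmatrix}(\eta+u)D_+(w)\\\eta D_-(w)\end{pmatrix}.
\end{equation}
For $\zeta=1$, the same equation holds after the shifts
\begin{equation}\label{shift}
G\to G+\frac1{4v},\quad N\to N+\frac{\ve(\ve-2c_2)+u\s_2}{4uv},\quad D_+\to D_++\frac\rho{4uv},\quad D_-\to D_-+\frac{u-\rho}{4uv}.
\end{equation}
These shifts are understood whenever we use a Green's function in this section.

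All four power series have square-summable coefficients. They therefore grow at most like $(1-|z|)^{-1/2}$ near the unit circle. Moreover, such a series vanishes identically if its boundary values vanish on a set of positive measure \cite{duren}.

With the Pauli matrices $\tau_{x,z}$, let $A(\s)=v+\s\tau_x$ and $B(\eta)=\eta-u\tau_z$. The first and the second form of $F$ imply, respectively,
\begin{equation}\label{refl}
F(z_1^{-1},z_2)=-\frac{A(\s_1)}{n_1}F(z_1,z_2),\qquad F(z_2,z_1)=-\frac{B(\eta)}{\eta+u}F(z_1,z_2).
\end{equation}
Four alternating reflections lead from $(z_1,z_2)$ to $(z_1^{-1},z_2^{-1})$. Depending on which comes first, their product is $Y/\Pi$ or $Y^\tr/\Pi$, where
\begin{equation}\label{Y}
Y=-B(\eta)A(\s_2)B(-\rho)A(\s_1),\qquad\Pi=n_1n_2(\eta+u)(\rho-u).
\end{equation}
Multiplying out, one finds
\begin{equation}\label{S}
Y=S+yJ,\qquad S=S^\tr,\qquad J=\tau_x\tau_z,\qquad y=4uv\s_1\s_2 .
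\end{equation}
The inequality $Y\ne Y^\tr$ is the violation of the Yang-Baxter equation found in Refs.~\cite{pra,bzk}.

\subsection{The first band}

Let $f$ be a bound state with $0<\ve<4$. We repeat the summation leading to Eq.~\eqref{green} for $z_j=e^{ik_j}$, without imposing $c_1+c_2=\ve$. The difference of the two sides of Eq.~\eqref{F} is then $\ve-c_1-c_2$ times a square-integrable function.

Near the real curve $c_1+c_2=\ve$, this difference is a combination, with smooth coefficients, of square-integrable functions of $k_2$ and of $k_1+k_2$. Except at finitely many points, either variable can serve as a coordinate along the curve. Locally, the restriction of the difference to the curves $c_1+c_2=\ve'$ is therefore continuous in $\ve'$ in the mean-square sense. It must vanish at $\ve'=\ve$, because $(\ve-\ve')^{-2}$ is not integrable.

Thus Eqs.~\eqref{F} and \eqref{refl} hold almost everywhere on the real curve. Both sequences of four reflections stay on this curve, so $(Y-Y^\tr)F=2yJF=0$. Hence $F=0$ there, and $G$ and $D_+$ vanish identically. Then $Wf=0$, and $f=0$ because free particles have no bound state.

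At $\ve=0$ the curve degenerates, and we argue directly. The Fourier transform of the eigenvalue equation is
\begin{equation}
-4\cos\frac{k_1+k_2}2\cos\frac{k_1-k_2}2\,\tilde f=v\tilde g(k_1)+v\tilde g(k_2)+u\tilde d(k_1+k_2).
\end{equation}
Expand the right side in $(k_1-k_2)/2$ at fixed $k=k_1+k_2$. For $x\ne0$, its $x$th coefficient is $2vg_x\cos(xk/2)$. This must stay square integrable after division by $\cos(k/2)$, so $g_x=0$ for even $x\ne0$.

By the restriction argument above, the right side also vanishes on the line $k_2=k_1+\pi$, which gives $2vf_0+u\tilde d=0$. Thus $Wf$ vanishes where $x_1+x_2$ is even. The part of $f$ on the other sublattice is then annihilated by the hopping and must be zero. Again $Wf=0$ and $f=0$.

\subsection{A quadratic invariant}

From now on $\ve>4$ and $u\ne\ve$. The variable $T=c_1c_2$ is unchanged by both reflections. Above every complex $T$ there is a point of
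\begin{equation}
\Omega_0=\{(z_1,z_2)\in\Omega:\ |z_2|\le|z_1|\le1\}.
\end{equation}
Any other point of $\Omega$ above $T$ is obtained from it by one of the two reflections. A meromorphic function on $\Omega$ which is invariant under them is therefore a meromorphic function of $T$. As $T\to\infty$ in $\Omega_0$,
\begin{equation}\label{asym}
w\to0,\quad\rho\to\ve,\quad\eta^2\simeq-4T,\quad n_1n_2\simeq T,\quad Y\simeq\eta T(\ve-u\tau_z).
\end{equation}

Consider $q=F^\tr YF/\Pi$ for a bound state. The product form \eqref{Y} shows that
\begin{equation}\label{cov}
A(\s_1)\,Y|_{\s_1\to-\s_1}A(\s_1)=(v^2-\s_1^2)Y^\tr,\qquad B(\eta)\,Y|_{\s_1\leftrightarrow\s_2}B(\eta)=(u^2-\eta^2)Y^\tr .
\end{equation}
Since $(\eta+u)(\rho-u)=\s_1^2-(\s_2-u)^2$, it follows from Eq.~\eqref{refl} that $q$ is invariant under both reflections.

Next we show that $q$ has no poles. In the interior of $\Omega_0$, we let the outer factors of $Y$ act on $F$ according to Eq.~\eqref{refl}. All denominators cancel, and
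\begin{equation}
q=-(\rho+u)[(\s_2+v)G(z_1)-N(z_1)]D_+\Big(\frac{z_2}{z_1}\Big)-\rho\,[(\s_2+v)G(z_1)+N(z_1)]D_-\Big(\frac{z_2}{z_1}\Big).
\end{equation}
This is regular in the interior. At the boundaries $|z_1|=1$ and $|z_2/z_1|=1$, the variables $z_1$ and $z_2/z_1$, respectively, are local coordinates. The expression grows there at most like the inverse square root of the distance, which excludes a pole. Thus $q$ is an entire function of $T$.

With Eq.~\eqref{asym}, $D_+(0)=f_0/2$, and $D_-(0)=0$, Liouville's theorem gives
\begin{equation}\label{q}
q(T)=-f_0^2\,T+{\rm const}.
\end{equation}
Every even bound state with $\ve>4$ and $u\neq\ve$ obeys this identity, although none has the Bethe form.

\subsection{The second band}

Let $v_-<v<v_+$. Above $T_+=\nu(\ve-\nu)$ there are two points with $|z_1|=1$. At both of them $\s_2=v$, and $\s_1$ takes two opposite, nonzero imaginary values.

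The sum of the components of $F(z_2,z_1)$ is $2n_2G(z_1)$. By the growth bound, it tends to zero at both points. Equation \eqref{refl} turns this into $n_1^2G(z_2)=uN(z_2)$ for both signs of $\s_1$. Hence $G=N=0$ at $z_2=z(\nu)$.

Unless $F$ vanishes identically, we have $(G,N)\simeq n_2^{\,l}(G_l,N_l)$ near this point, with $l\ge1$ and a real nonzero vector $(G_l,N_l)$. At $\s_2=v$ the matrix $A(\s_2)$ has rank one, and the quadratic form factorizes:
\begin{equation}
F^\tr YF/n_1=4v\,[(\s_1-v)^2G-uN]\,[(\s_1+v)^2G-uN].
\end{equation}
The two brackets are complex conjugates, so this is a positive definite form in the real variables $G$ and $N$. Furthermore, $\s_1^2-(v-u)^2<0$ and $dn_2/dT=\nu/[v(\ve-2\nu)]<0$. We obtain $q\simeq\gamma(T-T_+)^{2l-1}$ with $\gamma>0$, which contradicts Eq.~\eqref{q}. Thus $F=0$, and so $f=0$.

\subsection{The third band}

Let $u_*<u<\ve$ and $v\notin[v_-,v_+]$, and suppose that $f\ne0$. There are two points with $z_2=z_1^*$, $\rho=u$, and opposite $\eta\ne0$. They lie above some $T_0>\ve^2/4$.

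The first component of $F(z_1^{-1},z_2)$ is $(u-\rho)D_+(z_2/z_1)$, which tends to zero at both points. By Eq.~\eqref{refl}, this means $2vD_+\pm\eta D_-=0$. Therefore $F=0$ above $T_0$. Since $\Pi$ has only a simple zero there,
\begin{equation}\label{q3}
q=-f_0^2(T-T_0).
\end{equation}
By Eq.~\eqref{asym}, $q\simeq\eta^2[D_+^2+D_-^2(\ve+u)/(\ve-u)]$ at large $T$. This is a definite form in two series with real coefficients, so $q$ cannot vanish identically. Hence $f_0\neq0$.

This time the slope of $q$ gives no contradiction. We obtain one by pairing $f$ with the Green's function of a model in which the interaction has the opposite sign. Quantities of that model carry a prime. In both cases below, $\hat K'$ is positive definite and its off-diagonal elements are not positive. Its Green's function is therefore nonnegative.

(i) \textit{$v<0$ or $\ve>2\nu$.} We take $(u',v')=(-u,v)$ and define
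\begin{equation}
P_1=\frac{F^\tr\tau_zF'}{n_1n_2}=\frac{2(GN'+NG')}{n_2}.
\end{equation}
This is invariant, because $A\tau_zA=(v^2-\s_1^2)\tau_z$ and $B\tau_zB'=(\eta^2-u^2)\tau_z$. It has no pole, because $n_2=0$ means $c_2={\rm sgn}(v)\nu$, whereas a real $c_2$ satisfies $c_2\ge\ve/2$ on $\Omega_0$. At infinity it tends to $-2f_0D_+'(0)$. So $P_1$ is constant, and it is zero because it vanishes at $T_0$.

For $v<0$ this is impossible, since Eq.~\eqref{shift} gives $D_+'(0)=f_0'/2-\ve/(4uv)>0$. For $v>0$, we evaluate $P_1$ at $z_1=z_2=z(\ve/2)$. There $\eta=0$, so $N=n_1G$, $N'=n_1G'$, and $P_1=4GG'$. We have $G'>0$. We also have $G\neq0$, since otherwise $q(\ve^2/4)=0$, contrary to Eq.~\eqref{q3}. This is again a contradiction.

(ii) \textit{$v>0$ and $\ve\le2\nu$.} We take $(u',v')=(-u,-v)$ and define
\begin{equation}
P_2=F^\tr F',\qquad P_3=\frac{F^\tr SJF'}{c_1-c_2}.
\end{equation}
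The relations $AA'=\s_1^2-v^2$ and $BB'=\eta^2-u^2$ show that $P_2$ is invariant. By Eq.~\eqref{cov}, together with $JA'=-AJ$ and $JB'=BJ$, the numerator of $P_3$ is even under the first reflection and odd under the second. So $P_3$ is invariant too, and regular at $z_1=z_2$. Both are entire in $T$, and Eq.~\eqref{asym} gives
\begin{equation}
P_2\simeq-2f_0D_+'(0)\,T,\qquad P_3\simeq2f_0(\ve-u)D_-'(0)\,T^2 .
\end{equation}
By Eq.~\eqref{shift}, $D_+'(0)>0$ and $D_-'(0)=-(\ve+u)/(4uv)<0$. Both polynomials vanish at $T_0$. It follows that $P_3/P_2$ is a linear function of $T$ with \textit{positive} slope.

We can compute this function at the two points $T_\pm=\pm\nu(\ve\mp\nu)$, which satisfy $T_-<T_+<T_0$. Take $z_1=\pm z(\nu)$ and $z_2=z(\ve\mp\nu)$, so that $\s_1=\pm v$. For the upper sign, $F\propto(1,-1)^\tr$, whence $YF=0$ and $F^\tr SJF'=-yP_2$. For the lower sign, $F'\propto(1,-1)^\tr$, whence $YJF'=0$ and $F^\tr SJF'=yP_2$.

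If $\ve=2\nu$, the first of these relations gives $P_2(T_+)=0$, which is impossible. Otherwise,
\begin{equation}
\frac{P_3}{P_2}\Big|_{T_+}=-4uv^2\,\frac{s(\ve-\nu)}{2\nu-\ve},\qquad\frac{P_3}{P_2}\Big|_{T_-}=4uv^2\,\frac{s(\ve+\nu)}{2\nu+\ve}.
\end{equation}
The first value is the smaller one. For $\ve>\nu+2$ it is negative. For $\ve<\nu-2$ we use that $s(x)/(\nu+x)$ increases for $x>2$. The slope is therefore \textit{negative}. This contradiction completes the proof of (1).

\section{Conclusions and Outlook}\label{concl}

We have classified the even bound states of two bosons on a chain with an impurity. First, none of them lies inside the continuum, so the BIC of Refs.~\cite{prl,pra} has no diffractive counterpart. Second, the numerical list of Ref.~\cite{pra} becomes complete once the state between the first two bands is added. Third, this state and the molecule-type state both remain normalizable when they reach the edge of the first band.

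Some points are left open. We have bounds on the critical interactions but no closed expressions. For $U<0$ we have not determined the exact regions in which the two accompanying states exist. Energies exactly at a band edge have been treated only in the two cases of statement (4).

The even BICs reported for four and six bosons \cite{sugimoto} require a mechanism that is absent for two. It would be interesting to know whether the invariant \eqref{q} has an analog for three particles, and whether it excludes a BIC there.

\appendix

\section{The range of $U$ with a bound ground state}\label{ground}

For $U\le0$, the ground state energy is at most $-2\nu$, which is below the first two bands. To compare it with the third band, multiply the molecule wave function of zero total momentum by $e^{-\gamma|x_1+x_2|}$. Measured from the bottom of that band, the unnormalized energy is $O(\gamma)$ plus an impurity term that tends to a negative constant. The ground state is thus bound.

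For $U>0$ its energy increases with $U$ while the threshold $-\nu-2$ is fixed. This defines $U_{c1}$, and it remains to show that $U_{c1}$ is finite.

Set $\ve=\nu+2$, and let $h$ be the one-particle Hamiltonian, with normalized bound state $\phi$. Write a fermionic wave function as $\phi\wedge\psi+r$, where $\psi\perp\phi$ and neither particle in $r$ occupies $\phi$. Its expectation value of $\hat K$ is at least $\langle\psi|h+2|\psi\rangle+(\nu-2)\|r\|^2$. The diagonal element of the one-particle Green's function at the band edge is $|x|-1/V$. Removing the contribution of $\phi$ and using the Schwarz inequality, we get
\begin{equation}
\psi(x)^2\le\Big[|x|-\frac1V+\frac{\phi(x)^2}{\nu-2}\Big]\langle\psi|h+2|\psi\rangle .
\end{equation}
Since $\phi$ decays exponentially, the weight of $\phi\wedge\psi$ on $|x_1-x_2|=1$ is at most a constant times $\langle\psi|h+2|\psi\rangle$. For hard-core bosons this means $\langle f^{\rm off}|\hat K|f^{\rm off}\rangle\ge\gamma\|e\|^2$ with some $\gamma>0$. For a general $f$ it follows that
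\begin{equation}
\langle f|\hat K|f\rangle\ge\gamma\|e\|^2-8\|e\|\,\|d\|+(U+\ve-2V)\|d\|^2 ,
\end{equation}
which is nonnegative for large $U$.

\section{At most two even states below the continuum}\label{two}

Fix $\ve>4$, and let $0<v<v_-$ and $0<u<u_*$. We add the attraction $u$ on the sites $x_1=-x_2\ne0$ and call the resulting form $M_s$. Then $M\ge M_s$, and $M_s$ decreases with $u$ and $v$. It suffices to show that $M_s$ is positive definite on a subspace of codimension two when $(u,v)$ is close to $(u_*,v_-)$. In particular, we may assume $u>v_-$.

Consider first
\begin{equation}
\widetilde M=M_s+\ell g_0^2,\qquad\ell=u(2v+u-\ve)/\ve .
\end{equation}
This form is linear in $v$ with negative definite slope, and the origin has weight $2(1-u/\ve)$. Its Green's function at the origin can thus be written as
\begin{equation}\label{herg}
m(v)=\int\frac{d\mu(\lambda)}{\lambda-v},\qquad\int d\mu=\frac\ve{2(\ve-u)},
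\end{equation}
with a positive measure $\mu$. By the HVZ theorem, the spectrum in $v$ is discrete below $v_-$.

For even data we now have $f(1,x)=f(-1,x)$. Equation \eqref{green}, with $\zeta$ replaced by $\zeta-\ell f_0$, becomes
\begin{equation}\label{scalar}
n_1\widetilde G(z_2)-(\eta+u)\widetilde D(w)=\frac\zeta4,\qquad\widetilde G=G-\frac{uf_0}{2\ve},\qquad\widetilde D=D_+-\frac{(\rho+u)f_0}{4\ve}.
\end{equation}
The shifts \eqref{shift} are not made here. Dividing by $\Pi$ gives $\Phi-\Psi=\zeta/(4\Pi)$, where
\begin{equation}
\Phi=\frac{\widetilde G}{n_2(\eta+u)(\rho-u)},\qquad\Psi=\frac{\widetilde D}{n_1n_2(\rho-u)} .
\end{equation}
The function $\Phi$ is invariant under the first reflection and $\Psi$ under the second. At infinity, $T\Phi$ and $T\Psi$ tend to $f_0/(4\ve)$.

There is just one point of $\Omega_0$ with $\rho=u$. It has $(\s_1,\s_2)=(a,b)$ with $0<a<u_*/2<b<v_-$. The only zero of $\eta+u$ in $\Omega$ is its mirror image $(-a,b)$.

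\textit{The eigenvalues below $v_-$.} For $\zeta=0$, $\Phi=\Psi$ is a rational function of $T$ that vanishes at infinity, so it needs a pole. Suppose $v\neq-a$. Then $\widetilde G/(\eta+u)=\widetilde D/n_1$ is regular on $\Omega$, and a pole requires $n_2(\rho-u)=0$ at every point of $\Omega$ above it. Comparing a point with its two reflections leaves only $v=b$ or $\s_1=\s_2=v$. The latter would be a simple pole of an even function of $z_1-z_2$, which is impossible.

The only possible eigenvalues are thus $v=-a$ and $v=b$. Each allows a single simple pole and is nondegenerate. For $b<v<v_-$, the form $\widetilde M$ is therefore invertible, with at most two negative directions.

\textit{The continuous spectrum.} Take $\zeta=1$ and $b<v<v_-$. The function $\Phi$ is meromorphic off the cut $T\ge\ve^2/4$, where its jump is that of $1/(4\Pi)$. Cauchy's theorem expresses $m/(4\ve)$ by an integral along the cut and the residues at $\rho=u$ and $\s_2=v$.

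At these two poles, Eq.~\eqref{scalar} and its reflections give $\widetilde G=-1/[4(a+v)]$ and $\widetilde G=-1/[2(u-\eta)]$, respectively. The integral and the first residue are real analytic for all $v>b$. With $\nu=\sqrt{v^2+4}$ and $\s=s(\ve-\nu)$, we obtain
\begin{equation}
m(v)=\frac{2\ve v(2\nu-\ve)}{\nu\,(u+v-\s)\,[\s^2-(v-u)^2]}+(\text{real analytic for }v>b).
\end{equation}
The first term has no pole for $v>b$. Continuing it through the upper half plane, we see that $\mu$ is supported there on $[v_-,v_+]$. Writing $\nu=\ve-2\cos k$ with $0<k<\pi$, we find
\begin{equation}
d\mu=\frac{8\ve(\ve-4\cos k)\sin^2k\,dk}{\pi[(v-u)^2+4\sin^2k][(v+u)^2+4\sin^2k]}\ \longrightarrow\ \frac{\ve\sin^2k\,dk}{2\pi(\ve-4\cos k)}\qquad(u\to u_*).
\end{equation}
The ratio of the two densities tends to one uniformly in $k$.

\textit{Removing the term $\ell g_0^2$.} We let $(u,v)\to(u_*,v_-)$, and from now on $u$ and $v$ denote these limits. If $t\equiv2v+u-\ve\le0$, then $\ell<0$ before the limit. In that case $M_s\ge\widetilde M$ and we are done, so we assume $t>0$.

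The continuous part of $\mu$ has mass $\ve/[2(\ve+u)]$, and $\lambda-v\ge2(1-\cos k)$ on its support. By Eq.~\eqref{herg}, the remaining mass is $\ve u/16$. It is located in $[-u/2,u/2]$, below $v$. Performing the $k$ integral, we get
\begin{equation}\label{final}
\limsup\ \ell m\le t\left[\frac14+\frac1{\ve+u}-\frac{u^2}{8(2v+u)}\right].
\end{equation}

The right side is less than one. To see this, put $R=\ve+u$, so that $u=R/2-8/R$. We have $t<R-4$, because $v<\ve-2$. If $u\ge6$, then $v<u$ shows that the bracket is less than $1/R$. If $u<6$, then $v/u=\sqrt{\ve/(\ve+4)}<13/16$, and the subtracted term exceeds $u/21$. The bracket is then less than $(116+21R-2R^2)/(84R)$, and
\begin{equation}
84R-(R-4)(116+21R-2R^2)=(2R+6)\Big(R-\frac{35}4\Big)^2+\frac{31R+37}8>0 .
\end{equation}

Thus $\ell m<1$ near the limit. The form $\widetilde M-\ell'g_0^2$ stays invertible for $0\le\ell'\le\ell$, so $M_s$ has the same number of negative directions as $\widetilde M$. This number is at most two.

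\end{document}
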